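# Coin Tossing and Polynomial Maps of Even Dimensional Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Both parts of Turiel's theorem on polynomial maps onto even dimensional spheres are deduced from one elementary identity, which says that a coin tossing game has a winner.

---

Call a map between subsets of Euclidean spaces *polynomial* if its components are given by real polynomials, and *homogeneous of algebraic degree* $d$ if these can all be chosen homogeneous of degree $d$. For $2\le 2r\le n$ write the points of $\mathbb R^{n+1}=\mathbb C^r\times\mathbb R^{n+1-2r}$ as $(x,y)$, and consider the hypersurfaces

$$S^n=\{|x|^2+|y|^2=1\},\qquad S^n_{2r}=\{|x|^4+|y|^2=1\},$$

oriented as boundaries. The purpose of this note is a short proof of the following result.

**Theorem 1** (Turiel [5]). *Let $n\ge 2$ be even and $k\in\mathbb Z$.*

*(a) Every odd $k$ is the Brouwer degree of a homogeneous polynomial map $S^n\to S^n$ of algebraic degree $2|k|-1$.*

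*(b) Every even $k$ is the Brouwer degree of a polynomial map $S^n_{2r}\to S^n$, for any $r$ with $2\le 2r\le n$.*

Wood [6] had realized all Brouwer degrees on odd dimensional spheres. In [5] the main work is a sign lemma for the Taylor polynomials of $(1-t)^{-1/2}$, proved by an induction on monotonicity and an alternating series estimate. Parts (a) and (b) then use two different polynomial identities.

Recently Qian and Tang [4] realized all degrees on $S^n$ itself. For odd degrees they replace the sign lemma by the monotonicity of $\int_0^t s^{k-1}(1-s)^{k-1}ds$ and suspend a power map of $S^{n-1}$; they do not show that the resulting maps are homogeneous. Part (b) follows from their theorem by composition with a quadratic map $S^n_{2r}\to S^n$. When $4$ divides $k$, this route needs their even degree construction, which uses a second family of integrals and a singular reflection whose degree is computed by Mayer–Vietoris.

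Here one identity serves for both parts. The sign lemma is read off from it without series, induction or calculus, and its symmetry gives the homogeneity in (a). In (b), a factor $|x|^{k-2}$ makes the same identity apply, so no even case of the lemma is needed.

The identity, (1) below, is the classical solution of the problem of points. It is also named after Chaundy and Bullard (see [2]), and Daubechies [1] used it to construct wavelets. Its two terms are the polynomials that [4] defines by integrals, and a remark there on Hopf lifts also factors them separately. The shape of the map (3), the use of sums of two squares and the final homogenization come from [5].

Fix an odd integer $m\ge1$ and set

$$p(t)=\sum_{j=0}^{m-1}\binom{m-1+j}{j}t^j .$$

**Lemma 1.** *For all real $a,b$ with $a+b=1$,*

$$a^m p(b)+b^m p(a)=1. \tag{1}$$

*Moreover $p>0$ on $\mathbb R$.*

**Proof.** Toss a coin that shows heads with probability $a$ and tails with probability $b$, until one face has appeared $m$ times. This takes at most $2m-1$ tosses. Heads wins by $m$ to $j$ with probability $\binom{m-1+j}{j}a^mb^j$, so the two terms of (1) are the winning probabilities of the two faces. This proves (1) for $0<a<1$, hence for all $a$, since it is a polynomial identity.

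Clearly $p(b)>0$ if $b\ge0$. If $b<0$, then $a>0$ and, $m$ being odd, $b^mp(a)<0$. So (1) gives $p(b)>0$. $\square$

Thus the roots of $p$ form non-real conjugate pairs. Keeping one root from each pair, we obtain $g\in\mathbb C[t]$ of degree $(m-1)/2$ with $p=|g|^2$ on $\mathbb R$.

**Corollary 1.** *There are $\alpha\in\mathbb R[s]$ of degree $\le m-1$ and $\beta\in\mathbb C[s]$ of degree $\le (m-1)/2$ such that $\alpha(1)=1$ and, for $0\le s\le1$,*

$$s\,\alpha(s)^2+(1-s)^m|\beta(s)|^2=1,\qquad \beta(s)\neq0. \tag{2}$$

**Proof.** Put $a=(1+u)/2$ and $b=(1-u)/2$, and let $U=a^mp(b)$ and $V=b^mp(a)$. Changing the sign of $u$ exchanges $a$ and $b$. We may therefore define polynomials $\alpha,\beta$, of the stated degrees, by

$$u\,\alpha(u^2)=U-V,\qquad \beta(u^2)=2^{1-m}g(a)g(b).$$

With $s=u^2$, the equation in (2) reads $(U-V)^2+4UV=1$, which is the square of (1). Finally $\alpha(1)=p(0)=1$, and $\beta(u^2)\ne0$ for real $u$ because $g$ has no real root. $\square$

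These two polynomials turn maps of $S^{2r-1}$ into maps to $S^n$.

**Lemma 2.** *Let $M$ be $S^n$ or $S^n_{2r}$. Let $f:\mathbb C^r\to\mathbb C^r$ be a homogeneous real polynomial map that sends $S^{2r-1}$ to itself with Brouwer degree $k$. Suppose that $|f(x)|^2=(1-|y|^2)^m$ on $M$. Then*

$$F(x,y)=\bigl(\beta(|y|^2)f(x),\ \alpha(|y|^2)\,y\bigr) \tag{3}$$

*sends $M$ to $S^n$ with Brouwer degree $k$.*

**Proof.** Taking $s=|y|^2$ in (2) gives $F(M)\subset S^n$. The hypotheses imply that $f$ vanishes exactly at $0$. For $0\le\tau\le1$ set

$$F_\tau(x,y)=\bigl(\beta(\tau|y|^2)f(x),\ (1-\tau+\tau\alpha(|y|^2))\,y\bigr).$$

This map has no zero on $M$. Indeed, if $x\neq0$ its first component is nonzero, and if $x=0$ then $|y|=1$ and its second component is $y$.

Hence $F=F_1$ has the same degree on $M$ as $F_0/|F_0|$. That degree is the local degree of $F_0=(\beta(0)f)\times\mathrm{id}$ at its only zero, the origin, which $M$ encloses. Local degrees multiply under products, and multiplication by $\beta(0)$ is a rotation of $\mathbb C^r$, so it equals $k$. $\square$

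We can now prove Theorem 1. A constant map has degree $0$, and a linear reflection of the target changes the sign of the degree, so assume $k\ge1$.

For part (a), apply Lemma 2 with $M=S^n$, $r=1$, $m=k$ and $f(x)=x^k$, $x\in\mathbb C$. By Corollary 1, each monomial of (3) has odd degree $d\le 2k-1$. Multiply it by $(|x|^2+|y|^2)^{(2k-1-d)/2}$, which is $1$ on $S^n$. The result is the required homogeneous map.

For part (b) we use the power map $w_k$ of $\mathbb R^{2r}$ (see [6], [3], [4]), whose properties we check for completeness. Write $x=\rho(\cos\theta,\,v\sin\theta)$ with $\rho=|x|$ and $v\in S^{2r-2}$, and set

$$w_k(x)=\rho^k(\cos k\theta,\ v\sin k\theta).$$

Then $|w_k(x)|=|x|^k$. If $x_1$ is the first real coordinate, we have $w_0=(1,0,\dots,0)$, $w_1=x$ and $w_{j+1}=2x_1w_j-|x|^2w_{j-1}$. So $w_k$ is a homogeneous polynomial map. Its Brouwer degree on $S^{2r-1}$ is $k$. For $r=1$ it is the complex power. For $r>1$ it pulls the volume form $\sin^{2r-2}\theta\,d\theta\wedge dv$ back to $k\sin^{2r-2}(k\theta)\,d\theta\wedge dv$, whose integral over $0\le\theta\le\pi$ is $k$ times as large because $\sin^{2r-2}$ has period $\pi$.

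As $k$ is even, $m=k-1$ is odd and $f(x)=|x|^{k-2}w_k(x)$ is a homogeneous polynomial map. It agrees with $w_k$ on $S^{2r-1}$, and on $S^n_{2r}$ it satisfies

$$|f(x)|^2=|x|^{4(k-1)}=(1-|y|^2)^m .$$

Lemma 2 with $M=S^n_{2r}$ completes the proof. $\square$

**Remark.** By (2), $\alpha(1-t)$ is the Taylor polynomial of order $m-1$ of $(1-t)^{-1/2}$. Thus the maps obtained in (a) are among those of [5]; what changes is the proof that they exist. For $m=3$ one has $p=1+3t+6t^2$, and the choice $g=1+\tfrac12(3+i\sqrt{15})t$ gives

$$\alpha=\frac{15-10s+3s^2}{8},\qquad \beta=\frac{17+7i\sqrt{15}+(3-3i\sqrt{15})s}{32}.$$
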